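\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumptions}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\g}{\overline{g}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Umbilical Foliations without Starshapedness]{The Isoperimetric Problem for Umbilical Foliations without Starshapedness}
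\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean curvature type flows show that the umbilical leaves orthogonal to a suitable conformal Killing vector field have least area among starshaped hypersurfaces enclosing the same volume. We determine whether starshapedness is needed. If the vector field has a zero, or is closed, the leaves minimize among all sets of finite perimeter. In general they do not: in every dimension at least three there are complete examples in which the inequality fails by an arbitrarily large factor. We also settle a conjecture of Li--Pan for mean convex foliations with round leaves. Such a foliation by umbilical spheres of constant mean curvature is isoperimetric if and only if its leaves are stable; the manifold need not have any symmetry. The proof combines a calibration with a new sharp strengthening of the isoperimetric inequality on the sphere.
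\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a Riemannian manifold is foliated by closed hypersurfaces of constant mean curvature, the leaves are the natural candidates for enclosing a given volume with least area. For the foliations induced by conformal Killing vector fields, geometric flows confirm this within classes of starshaped hypersurfaces. This paper treats the problem with no restriction on the competitors.

The flow in question is
\[
  \frac{\partial F}{\partial t}=\big(n\varphi-\gen{X,\nu}H\big)\nu,
\]
where $X$ is a conformal Killing vector field with conformal factor $\varphi$. Guan--Li \cite{GL} introduced it in space forms. Guan--Li--Wang \cite{GLW} used it to show that the slices of a warped product $dr^2+\phi^2\tilde g$ minimize among graphs, provided that $\Ric_{\tilde g}\ge(n-1)K\tilde g$ and $0\le(\phi')^2-\phi\phi''\le K$. Warped products correspond to closed vector fields, meaning $dX^\flat=0$. Li--Pan \cite{LP} went beyond this case with the following hypotheses.

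\begin{assumption}\label{as:LP}
Let $(M^{n+1},\g)$, $n\ge2$, be connected, let $X\not\equiv0$ be a vector field, and put $M'=\{X\ne0\}$.
\begin{enumerate}[(i)]
\item $\mathcal L_X\g=2\varphi\g$.
\item $\varphi>0$ and $\varphi^2-X(\varphi)>0$ on $M'$.
\item The distribution orthogonal to $X$ is integrable on $M'$, its leaves are closed hypersurfaces, and $\varphi/|X|$ is constant on each leaf.
\item At each point of $M'$, the vector $\cN=X/|X|$ minimizes $\overline{\Ric}(Y,Y)$ among unit vectors $Y$.
\end{enumerate}
\end{assumption}

The leaves are then totally umbilical with mean curvature $n\varphi/|X|$. We call (iv) \emph{strict} at a point if $\pm\cN$ are the only minimizers there.

\begin{theoremalph}[Li--Pan, Flynn--Reznikov]\label{thm:A}
Suppose that Assumptions \ref{as:LP} hold and that $X$ is complete. A closed hypersurface in $M'$ on which $\gen{X,\nu}>0$ has at least the area of the leaf enclosing the same volume.
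\end{theoremalph}

Here volume is measured from a fixed inner leaf. Li--Pan proved this under any one of several additional conditions, for instance that (iv) is strict. Flynn--Reznikov \cite{FR} dispensed with these conditions. They also enlarged the class of competitors to hypersurfaces that are starshaped for $X+Z$, where $Z$ is a suitable Killing field tangent to the leaves. Neither paper treats general domains.

Li--Pan conjectured more broadly that the leaves of a foliation by closed, totally umbilical hypersurfaces of constant mean curvature solve the isoperimetric problem \cite[end of \S1]{LP}. Some hypothesis has to be understood here, since a minimizer is stable under volume preserving variations, and slices of warped products can be unstable. The question is whether stability, or the condition (iv), is enough.

\medskip

To state our results, consider a manifold $J\times B$, where $J$ is an open interval and $B$ is a closed connected $n$-manifold, $n\geq 2$. Write $\Sigma_t=\{t\}\times B$ and $D_t=\bigcup_{t'<t}\Sigma_{t'}$, and let $\cN$ be the unit normal pointing out of $D_t$. We use $V$, $A$ and $P$ for volume, area and perimeter, and we identify sets that agree almost everywhere. A \emph{competitor} for $\Sigma_t$ is a set $\Omega$ of finite perimeter such that $\Omega\triangle D_t$ is relatively compact and $V(\Omega\setminus D_t)=V(D_t\setminus\Omega)$. The leaf is \emph{isoperimetric} if $P(\Omega)\ge A(\Sigma_t)$ for all competitors.

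Our first result settles the conjecture for round, mean convex leaves.

\begin{theorem}\label{thm:round}
Suppose that every leaf $\Sigma_t$ is totally umbilical, has positive constant mean curvature, and is isometric to a round sphere. Then the following are equivalent:
\begin{enumerate}[(a)]
\item every leaf is stable under volume preserving variations;
\item $\cN$ is everywhere a direction of least Ricci curvature;
\item every leaf is isoperimetric.
\end{enumerate}
When these hold, $D_t$ is the only minimizer among its competitors, unless $\g$ has constant curvature on $D_t\setminus D_{t'}$ for some $t'<t$. If in addition $\Sigma_t$ is strictly stable, there is $c_t>0$ such that all competitors satisfy
\begin{equation}\label{eq:quant}
  P(\Omega)\ge A(\Sigma_t)+c_t\min\{1,V(\Omega\triangle D_t)^2\}.
\end{equation}
\end{theorem}

No vector field is assumed, and the leaves need not be equidistant. These metrics depend on $n+2$ functions of one variable and in general have no isometries; see Section \ref{sec:examples}.

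The next result removes starshapedness from Theorem \ref{thm:A} whenever $X$ has a center, as a dilation does. We will see that $M'$ is a product $J\times B$ as above.

\begin{theorem}\label{thm:LP}
Let $(M,\g)$ be complete and satisfy Assumptions \ref{as:LP}. Suppose that $X$ has a zero or that $X$ is closed. Then each $D_t$ has finite volume, and every set $\Omega\subset M$ of finite perimeter with $V(\Omega)=V(D_t)$ satisfies
\[
  P(\Omega)\ge A(\Sigma_t).
\]
If {\rm(iv)} is strict along $\Sigma_t$, then \eqref{eq:quant} holds, so equality forces $\Omega=D_t$.
\end{theorem}

The hypothesis on $X$ cannot be omitted.

\begin{theorem}\label{thm:counter}
Let $n\ge2$ and $\Lambda>1$. There is a complete metric on $\R\times\Sp^n$ for which $X=\partial_t$ satisfies Assumptions \ref{as:LP}, with {\rm(iv)} everywhere strict, and which has the following property. Some leaf $\Sigma_t$ has a competitor $\Omega$ of finite volume, bounded by a smooth embedded sphere, with
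\[
  \Lambda\,P(\Omega)<A(\Sigma_t).
\]
\end{theorem}

The leaves in this example are stable by Theorem \ref{thm:A}. Thus starshapedness cannot be dropped from the theorems of \cite{LP,FR}, and the conjecture of Li--Pan fails even under all the hypotheses of those theorems.

\medskip

The main obstacle in Theorem \ref{thm:round} is that the distance between neighboring leaves varies from point to point. On slicing a competitor, one finds that the perimeter of each slice is weighted by this distance, while both its weighted and its unweighted measure enter the problem. The usual symmetrization within the leaves is therefore unavailable. We use the following inequality in its place.

\begin{theorem}\label{thm:sphere}
Let $E\subset\Sp^n\subset\R^{n+1}$, $n\ge2$, be a set of finite perimeter with the same measure as a cap $C_\theta$ of radius $\theta\in(0,\pi)$. Then
\begin{equation}\label{eq:sphere}
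  P(E)-P(C_\theta)\ \ge\ \left|\int_{\partial^*E}x\,d\cH^{n-1}-n\cot\theta\int_Ex\,d\cH^n\right|.
\end{equation}
\end{theorem}

Both sides vanish for caps. The constant $1$ in front of the right side is optimal for all $n$ and $\theta$, as one sees by concentrating a large amount of perimeter near one point.

We now describe related work. In dimensions three and higher, earlier results for unrestricted competitors in warped products include the comparison theorem of Bray \cite{Bray} and Bray--Morgan \cite{BM}, and Brendle's Alexandrov theorem \cite{Br}. These use curvature hypotheses beyond stability. Montiel \cite{Mo} studied the stability of slices, and Banerjee \cite{Ba} discusses it as a necessary condition for isoperimetry.

Several of our tools have precedents. Slicing is the basis of Schwarz symmetrization in warped products \cite{MHH}. The replacement of the inside of a leaf by a model space is adapted from \cite{Bray,BM}. Our choice of comparison sphere follows the idea, going back to Schmidt \cite{Sch}, of matching the largest distance from an axis; see \cite{Ri} for a related calibration. The first order estimate in Lemma \ref{lem:SP} is a known Schwarz--Pick lemma, proved by comparison with caps \cite{Bu,KPM}. Differential inequalities on M\"obius orbits and harmonic extensions have recently been applied to isoperimetric problems for clusters \cite{Sull,LGc}. What we add for Theorem \ref{thm:sphere} is the second order estimate in Lemma \ref{lem:SP} and the subharmonic function built from it.

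Section \ref{sec:prelim} describes the metrics under consideration. Theorem \ref{thm:sphere} is proved in Section \ref{sec:sphere}, with one boundary limit deferred to the Appendix. Section \ref{sec:calibration} passes from an inequality on each leaf to an inequality in the ambient space. Theorems \ref{thm:round} and \ref{thm:LP} follow in Section \ref{sec:proofs}. Section \ref{sec:examples} contains examples and the proof of Theorem \ref{thm:counter}.

\section{Preliminaries}\label{sec:prelim}

For $\theta\in[0,\pi]$ put
\[
  I(\theta)=\frac{\sin^{n-1}\theta}{\int_0^\pi\sin^{n-1}},\qquad
  v(\theta)=\int_0^\theta I .
\]
These are the perimeter and the measure of $C_\theta$, divided by $|\Sp^n|$. For $0<\theta<\pi$ we also put
\[
  \ell(\theta)=I(\theta)-n\,v(\theta)\cot\theta .
\]
Taking $v$ as the independent variable, we have
\begin{equation}\label{eq:Iv}
  \frac{dI}{dv}=(n-1)\cot\theta,\qquad
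  \frac{d\cot\theta}{dv}=-\frac1{I\sin^2\theta},\qquad
  \frac{d}{dv}\frac1{I\sin^2\theta}=-\frac{(n+1)\cot\theta}{I^2\sin^2\theta}.
\end{equation}

A metric on $J\times B$, with $J\subset(0,\infty)$, is in \emph{normal form} if
\begin{equation}\label{eq:normal}
  \g=\frac{N^2}{s^2h(s)^2}\,ds^2+g_s,\qquad
  \partial_sg_s=\frac{2N}{s}\,g_s,\qquad
  A(s):=A(\Sigma_s)=\text{const}\cdot s^n,
\end{equation}
where $h$ and $N$ are smooth positive functions on $J$ and $J\times B$ respectively. All principal curvatures of $\Sigma_s$ then equal $h(s)$. We write
\[
  k(s)=s^{-2}-h(s)^2 .
\]

\begin{proposition}\label{prop:round}
Under the hypotheses of Theorem \ref{thm:round}, the metric has a normal form in which $s$ is the radius of the leaf. Identifying $(\Sigma_s,s^{-2}g_s)$ with $\Sp^n$, we have
\begin{equation}\label{eq:lapse}
  N=1+c(s)\cdot x,\qquad |c(s)|<1 .
\end{equation}
Each of the conditions {\rm(a)} and {\rm(b)} is equivalent to $k'\le0$. Strict stability of $\Sigma_s$, and strictness of {\rm(b)} along $\Sigma_s$, are each equivalent to $k'(s)<0$. The metric has constant curvature over any interval on which $k$ is constant.
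\end{proposition}

\begin{proof}
Identify the leaves along their orthogonal trajectories. Their area has positive derivative, so we may use the radius $s$ as parameter. Then $\g=u^2ds^2+g_s$ with $\partial_sg_s=2uh\,g_s$, and $N=shu$ gives \eqref{eq:normal}.

The scalar curvature $\mathrm{Sc}=n(n-1)s^{-2}$ of $g_s$ obeys the conformal variation formula
\[
  s\,\partial_s\mathrm{Sc}=-2N\,\mathrm{Sc}-2(n-1)\Delta_{g_s}N .
\]
Hence $\Delta_{g_s}N+ns^{-2}(N-1)=0$. Since $N>0$, this proves \eqref{eq:lapse}. In particular $\nabla^2N=-s^{-2}(N-1)g_s$.

The shape operator $W=h\,\mathrm{Id}$ satisfies $\partial_sW=-\nabla^2u-u\big(W^2+\overline R(\cdot,\cN)\cN\big)$. It follows that every plane containing $\cN$ has sectional curvature
\[
  k-\frac{s^{-2}+shh'}{N}=k+\frac{sk'}{2N}.
\]
Planes tangent to the leaf have curvature $k$ by the Gauss equation, and the mixed components of $\overline R$ vanish by the Codazzi equation. Therefore
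\[
  \overline{\Ric}-\overline{\Ric}(\cN,\cN)\,\g=-\frac{(n-1)sk'}{2N}\,g_s ,
\]
and the second variation form of $\Sigma_s$ is
\[
  \int_{\Sigma_s}\big(|\nabla f|^2-ns^{-2}f^2\big)-\frac{nsk'}2\int_{\Sigma_s}\frac{f^2}{N}.
\]
For $f$ of mean zero the first integral is nonnegative, and it vanishes on first spherical harmonics. The remaining assertions follow.
\end{proof}

We turn to Assumptions \ref{as:LP}. Recall that if $\g=\psi^{-2}g_0$ in dimension $n+1$, and $Y,Z$ are $g_0$-orthonormal, then
\begin{align}
  \overline K(Y,Z)&=\psi^2K_0(Y,Z)+\psi\big(\nabla^2\psi(Y,Y)+\nabla^2\psi(Z,Z)\big)-|\nabla\psi|^2,\label{eq:confK}\\
  \overline{\Ric}&=\Ric_0+(n-1)\frac{\nabla^2\psi}\psi+\Big(\frac{\Delta\psi}\psi-n\frac{|\nabla\psi|^2}{\psi^2}\Big)g_0,\label{eq:confRic}
\end{align}
with all derivatives taken in $g_0$.

\begin{proposition}\label{prop:structure}
Under Assumptions \ref{as:LP}, each component of $M'$ is a product $J\times B$ on which
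\begin{equation}\label{eq:ab}
  X=\partial_t,\qquad \g=\psi^{-2}(dt^2+g_B),\qquad \psi(t,x)=a(t)+b(x).
\end{equation}
Conversely, a metric of this form satisfies {\rm(i)} and {\rm(iii)}. For such a metric, {\rm(ii)} means $a'<0<a''$, and {\rm(iv)} means
\begin{equation}\label{eq:ricab}
  \frac{\psi}{n-1}\Ric_B+\nabla^2b\ \ge\ a''g_B .
\end{equation}
Condition {\rm(iv)} is strict exactly where \eqref{eq:ricab} is strict, and $X$ is closed exactly when $b$ is constant.
\end{proposition}

\begin{proof}
The local flow of $X$ preserves $X$ and the metric $|X|^{-2}\g$, so it takes leaves to leaves. Fix a leaf $B$, and let $J$ be the largest time interval on which the flow is defined on all of $B$. The function $h=\varphi/|X|$ is constant on leaves, and $X(h)=(X(\varphi)-\varphi^2)/|X|<0$. Hence the flow embeds $J\times B$ as an open subset of $M'$. This subset is also closed in $M'$, because every leaf is compact and so has a neighborhood filled by its own images under the flow.

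On $J\times B$ we have $|X|^{-2}\g=dt^2+g_B$. With $\psi=1/|X|$ we get $\varphi=-\psi_t/\psi$, so $\psi_t=-h$ depends only on $t$. This proves \eqref{eq:ab}. The other statements follow from \eqref{eq:confRic} and the identities
\[
  \varphi=-a'/\psi,\qquad \varphi^2-X(\varphi)=a''/\psi,\qquad X^\flat=\psi^{-2}dt.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:zero}
Suppose that Assumptions \ref{as:LP} hold and that $X$ has a zero. Then $X$ has exactly one zero $o$, the sets $D_t$ shrink to $o$ as $t$ decreases, and all leaves are round spheres.
\end{proposition}

\begin{proof}
Let $J\times B$ be a component of $M'$, and let $o$ be one of its boundary points in $M$. Then $X(o)=0$. If $(t_j,x_j)\to o$, then $\psi(t_j,x_j)\to\infty$. Thus $a(t_j)\to\infty$ and $t_j\to\inf J$, and the diameter of $\Sigma_{t_j}$ tends to zero.

For large $j$ the leaf $\Sigma_{t_j}$ lies in a small ball about $o$ and bounds a domain in that ball. The connected set $\{t>t_j\}$ contains a fixed leaf, so it lies outside this domain. Hence $D_{t_j}$ lies inside. It follows that the $D_t$ shrink to $o$ and that $o$ is the only boundary point of $J\times B$. As $M\setminus\{o\}$ is connected, it equals $J\times B$.

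The curvature of $\g$ is bounded near $o$. Divide \eqref{eq:confK} by $\psi^2$, for $Y,Z$ tangent to $B$, and let $t\to\inf J$. We find that $g_B$ has constant curvature $\varphi(o)^2$. At a maximum point of $b$, \eqref{eq:ricab} shows that this constant is positive, so $\varphi(o)>0$.

If $d$ is the distance from $o$, then $\gen{X,\overline\nabla d}=\varphi(o)d+O(d^2)$. Thus every orbit of $X$ in $M'$ crosses a small geodesic sphere transversally and exactly once. So $B$ is diffeomorphic to $\Sp^n$, and after multiplying $X$ by a constant it is the unit sphere.

By \eqref{eq:confRic}, the trace-free part of the restriction of $\overline{\Ric}$ to $\Sigma_t$ has norm $(n-1)\psi\,|\nabla^2b-\frac1n(\Delta b)g_B|$. This stays bounded while $\psi\to\infty$, so $\nabla^2b$ is pure trace. Hence $b$ is an affine function on $\Sp^n$, and we may take $b=c\cdot x$. The leaf metric $(a+c\cdot x)^{-2}g_{\Sp^n}$ has constant curvature $a^2-|c|^2$.
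\end{proof}

\section{An Inequality on the Sphere}\label{sec:sphere}

Let $\sigma$ be the uniform probability measure on $\Sp^n$, and suppose that $0<\sigma(E)<1$. We view $\Sp^n$ as the ideal boundary of $\Hy^{n+1}$, on which we use polar coordinates $(r,\omega)$ about an origin $O$. The harmonic extension of $1_E$ is
\[
  U(r,\omega)=\int_E\Pi^n\,d\sigma(x),\qquad \Pi=(\cosh r-\sinh r\ \omega\cdot x)^{-1}.
\]
Expanding the kernel to second order in $r$ gives
\begin{equation}\label{eq:moments}
  U(O)=\sigma(E),\quad \nabla U(O)=n\int_Ex\,d\sigma,\quad
  \nabla^2U(O)=n\int_E\big((n+1)x\otimes x-\mathrm{Id}\big)d\sigma .
\end{equation}
In this section $\theta:\Hy^{n+1}\to(0,\pi)$ is the function defined by $v(\theta)=U$, and $I$ stands for $I(\theta)$. By \eqref{eq:Iv},
\begin{equation}\label{eq:S}
  S:=I+\frac{\Delta I}{n-1}=I-\frac{|\nabla U|^2}{I\sin^2\theta}.
\end{equation}

\begin{lemma}\label{lem:SP}
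On $\Hy^{n+1}$ we have $|\nabla U|\le I\sin\theta$ and $|\nabla S|\le(n+1)S$.
\end{lemma}

\begin{proof}
Composing $U$ with an isometry replaces $E$ by a M\"obius image, so it suffices to work at $O$. Write $\nabla U=\beta I\sin\theta\,e$ with $\beta\ge0$ and $|e|=1$. Then $S=I(1-\beta^2)$.

Let $C$ be the cap of radius $\theta$ centered at $e$, and let $U_C$ be the harmonic extension of $1_C$. Direct integration in \eqref{eq:moments} gives
\[
  \nabla U_C=I\sin\theta\,e,\qquad (\nabla^2U_C)e=nI\sin\theta\cos\theta\,e .
\]
The measure
\[
  d\mu=n(1_C-1_E)(x\cdot e-\cos\theta)\,d\sigma
\]
is nonnegative. Since $\sigma(C)=\sigma(E)$, its mass is $(1-\beta)I\sin\theta$. Hence $\beta\le1$, which is the first estimate. Moreover $\int x\,d\mu=(1-\beta)I\sin\theta\,y$ for some vector $y$ with $|y|\le1$. By \eqref{eq:moments},
\begin{align*}
  (\nabla^2U_C-\nabla^2U)e&=(n+1)\Big(\int x\,d\mu+\cos\theta\,(\nabla U_C-\nabla U)\Big)\\
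  &=(n+1)(1-\beta)I\sin\theta\,(y+\cos\theta\,e).
\end{align*}
Differentiating \eqref{eq:S} with the help of \eqref{eq:Iv}, we obtain
\begin{align*}
  \nabla S&=\beta I\Big[\big(n-1+(n+1)\beta^2\big)\cos\theta\,e-\frac{2(\nabla^2U)e}{I\sin\theta}\Big]\\
  &=(n+1)\beta(1-\beta)I\,\big[(1-\beta)\cos\theta\,e+2y\big].
\end{align*}
The last bracket has norm at most $3-\beta$, and $\beta(3-\beta)=1+\beta-(1-\beta)^2\le1+\beta$. Thus $|\nabla S|\le(n+1)I(1-\beta^2)$.
\end{proof}

Fix $c\in\R^{n+1}$ with $|c|\le1$, and put $\zeta=\cosh r+\sinh r\ c\cdot\omega$. This positive function satisfies
\[
  \nabla^2\zeta=\zeta\,g_{\Hy},\qquad \zeta^2-|\nabla\zeta|^2=1-|c|^2\ge0 .
\]
Define
\begin{equation}\label{eq:R}
  R=\zeta I+\frac{\gen{\nabla\zeta,\nabla I}}{n-1}=\zeta I+\cot\theta\,\gen{\nabla\zeta,\nabla U}.
\end{equation}

\begin{lemma}\label{lem:sub}
The function $R$ is subharmonic.
\end{lemma}

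\begin{proof}
The product rule and Bochner's formula, with $\Ric=-ng_{\Hy}$, give
\begin{align*}
  \Delta(\zeta I)&=(n+1)\zeta I+2\gen{\nabla\zeta,\nabla I}+\zeta\Delta I,\\
  \Delta\gen{\nabla\zeta,\nabla I}&=(1-n)\gen{\nabla\zeta,\nabla I}+2\zeta\Delta I+\gen{\nabla\zeta,\nabla\Delta I}.
\end{align*}
Therefore $\Delta R=(n+1)\zeta S+\gen{\nabla\zeta,\nabla S}$. This is nonnegative by Lemma \ref{lem:SP}, since $|\nabla\zeta|\le\zeta$.
\end{proof}

\begin{lemma}\label{lem:limit}
If $E$ has smooth boundary, then
\[
  \lim_{r\to\infty}\int_{\Sp^n}R(r,\omega)\,d\sigma(\omega)=\frac1{|\Sp^n|}\int_{\partial E}(1+c\cdot x)\,d\cH^{n-1}.
\]
\end{lemma}

This is a blow-up computation, carried out in the Appendix.

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Suppose first that $E$ is smooth. By Lemma \ref{lem:sub}, $R(O)$ is at most the mean of $R$ over any geodesic sphere about $O$. We have $\zeta(O)=1$ and $\nabla\zeta(O)=c$. So \eqref{eq:moments} and Lemma \ref{lem:limit} give, with $\theta=\theta(O)$,
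\begin{equation}\label{eq:sphere2}
  I(\theta)+n\cot\theta\int_Ec\cdot x\,d\sigma\ \le\ \frac1{|\Sp^n|}\int_{\partial^*E}(1+c\cdot x)\,d\cH^{n-1}.
\end{equation}
Every set of finite perimeter is an $L^1$ limit of smooth sets whose perimeter measures converge weakly to its own. Thus \eqref{eq:sphere2} holds in general. Optimizing over $|c|\le1$ yields \eqref{eq:sphere}.
\end{proof}

\section{Calibration across the Leaves}\label{sec:calibration}

This section uses only the following properties of the foliation.

\begin{assumption}\label{as:leaf}
The metric is in the normal form \eqref{eq:normal}, and:
\begin{enumerate}[(i)]
\item $k$ is nonincreasing;
\item for every $s$ and every set $E\subset\Sigma_s$ of finite perimeter and measure $A(s)v(\theta)$, there is $\xi\in[-1,1]$ such that
\[
  \int_E(N-1)=\frac{A(s)}n\,\xi\,I(\theta)\sin\theta,\qquad
  \int_{\partial^*E}N\ge\frac{A(s)}s\,I(\theta)(1+\xi\cos\theta).
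\]
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:general}
Suppose that Assumptions \ref{as:leaf} hold, and let $s_0\in J$. Let $\Omega$ be a competitor for $\Sigma_{s_0}$. More generally, let $\Omega$ satisfy $V(\Omega\setminus D_{s_0})=V(D_{s_0}\setminus\Omega)$, and suppose that there are sets $\Omega_j$ of finite perimeter with
\begin{equation}\label{eq:approx}
  \Omega_j\triangle D_{s_0}\Subset J\times B,\qquad V(\Omega_j\triangle\Omega)\to0,\qquad \limsup_jP(\Omega_j)\le P(\Omega).
\end{equation}
Then $P(\Omega)\ge A(s_0)$. If $k(s)>k(s_0)$ for all $s<s_0$, equality forces $\Omega=D_{s_0}$. If $k'(s_0)<0$, then \eqref{eq:quant} holds.
\end{theorem}

\subsection{Reduction to one variable}

A \emph{profile} is a pair of measurable functions $\theta:J\to[0,\pi]$ and $\xi:J\to[-1,1]$ such that $v=v(\theta(s))$ has bounded variation, equals $1$ near the left end of $J$, and equals $0$ near the right end. Write $I=I(\theta(s))$ and
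\[
  w=v+\tfrac1n\,\xi I\sin\theta .
\]
The number $\frac1nI\sin\theta$ is the norm of $\int x\,d\sigma$ over a cap of measure $v$, and also over its complement. Hence $0\le w\le1$. Define
\begin{align*}
  \cP_h&=\int_JA\,\bigg|\Big(-Dv+\frac{\xi I\sin\theta}s\,ds,\ \ \frac{I(1+\xi\cos\theta)}{s^2h}\,ds\Big)\bigg|,\\
  \cV_h(s_0)&=\int_J\big(w-1_{\{s<s_0\}}\big)\frac{A}{sh}\,ds,
\end{align*}
where $|\cdot|$ is the total variation of an $\R^2$-valued measure.

\begin{lemma}\label{lem:slice}
Let $\Omega$ have finite perimeter, with $\Omega\triangle D_{s_0}$ relatively compact. Apply Assumptions \ref{as:leaf}{\rm(ii)} to $E_s=\Omega\cap\Sigma_s$ to define $\theta(s)$ and $\xi(s)$, taking $\xi=0$ when $\theta\in\{0,\pi\}$. Then $(\theta,\xi)$ is a profile and $P(\Omega)\ge\cP_h$.
\end{lemma}

\begin{proof}
For almost every $s$, the slice $E_s$ has finite perimeter, and its reduced boundary agrees with $\partial^*\Omega\cap\Sigma_s$ up to an $\cH^{n-1}$-null set \cite[Chapter 18]{Ma}. We have
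\[
  |\overline\nabla s|=\frac{sh}N,\qquad \operatorname{div}\cN=nh,\qquad \int_{E_s}N=Aw .
\]
Let $\nu$ be the outer normal of $\Omega$, and let $\nu^\top$ be its component tangent to the leaves. For $f\in C^1_c(J)$, the divergence theorem gives
\[
  \int_{\partial^*\Omega}f(s)\gen{\cN,\nu}
  =\int_J\Big(f'Av+\frac nsfAw\Big)ds
  =\int_J\Big((fA)'v+fA\,\frac{\xi I\sin\theta}s\Big)ds .
\]
In particular $v$ has bounded variation. For $f\ge0$, the coarea formula on $\partial^*\Omega$ gives
\[
  \int_{\partial^*\Omega}f(s)|\nu^\top|=\int_J\frac f{sh}\int_{\partial^*E_s}N\ ds
  \ \ge\int_JfA\,\frac{I(1+\xi\cos\theta)}{s^2h}\,ds .
\]
The pair $(\gen{\cN,\nu},|\nu^\top|)$ is a unit vector. So the image under $s$ of the measure $(\gen{\cN,\nu},|\nu^\top|)\,\cH^n|_{\partial^*\Omega}$ has total variation at most $P(\Omega)$. By the two displays, this total variation is at least $\cP_h$.
\end{proof}

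\subsection{The calibration}

In this subsection $h>0$ need only be locally Lipschitz, with $k=s^{-2}-h^2$ nonincreasing. We use the parameter $r$ given by $dr=ds/(sh)$, and a dot denotes $d/dr$. Limits of integration are still written as values of $s$. Almost everywhere,
\begin{equation}\label{eq:dots}
  \dot s=sh,\qquad \dot A=nhA,\qquad 1+s^2\dot h=-\tfrac12s^3k'\ge0 .
\end{equation}

Fix $\eta>0$. For $\alpha\in(0,\pi)$, define $\vartheta=\vartheta(r,\alpha)\in(0,\pi)$ by
\begin{equation}\label{eq:angle}
  h\cos\alpha+\frac{\cot\vartheta}s\,\sin\alpha=\eta .
\end{equation}
In a space form, a sphere with principal curvatures $\eta$ that meets a leaf at angle $\alpha$ cuts out a cap of angular radius $\vartheta$. Put
\[
  G(r,\alpha)=A\int_0^\alpha v\big(\vartheta(r,\alpha')\big)\sin\alpha'\,d\alpha' .
\]

\begin{lemma}\label{lem:G}
The function $G$ is Lipschitz for $r$ in a compact interval and $\alpha\in[0,\pi]$. For almost every $r$ and all $\alpha\in(0,\pi)$,
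\[
  \Theta(\alpha):=\partial_rG+\frac As\,\ell(\vartheta)\sin\alpha\ \ge\ nA\,(h-\eta)_+ .
\]
\end{lemma}

\begin{proof}
Regard $v$ and $\ell$ as functions of $z=\cot\vartheta=s(\eta-h\cos\alpha)/\sin\alpha$. By \eqref{eq:Iv},
\[
  v_z=-I\sin^2\vartheta,\qquad \ell_z=-nv-zv_z,\qquad \ell-z\ell_z=I\sin^2\vartheta ,
\]
where $I=I(\vartheta)$. Also
\[
  z_\alpha=sh-z\cot\alpha,\qquad z_r=hz-s\dot h\cot\alpha .
\]
Since $v_z$ and $zv_z$ are bounded, so is $v_zz_r\sin\alpha$. This proves the Lipschitz bound and shows that $\partial_rG\to0$ as $\alpha\to0$. By \eqref{eq:angle},
\[
  s^{-1}\ell\sin\alpha=s^{-1}I\sin\alpha+nv\,(h\cos\alpha-\eta).
\]
As $\alpha\to0$, we have $v\to1$ if $h>\eta$, and $v\to0$ if $h<\eta$. Hence $\Theta(0+)=nA(h-\eta)_+$. Next,
\begin{align*}
  \Theta'(\alpha)&=A\sin\alpha\,(nhv+v_zz_r)+\frac As\big(\ell\cos\alpha+\ell_zz_\alpha\sin\alpha\big)\\
  &=Ah\sin\alpha\,(nv+zv_z+\ell_z)+\frac As\cos\alpha\,\big(\ell-z\ell_z-s^2\dot h\,v_z\big)\\
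  &=\frac As\,(1+s^2\dot h)\,I\sin^2\vartheta\,\cos\alpha .
\end{align*}
The factor $I\sin^2\vartheta$ is a decreasing function of $|z|$. Because $h$ and $\eta$ are positive, $|z(\pi-\alpha)|\ge|z(\alpha)|$ for $\alpha<\pi/2$. With \eqref{eq:dots}, this gives $\Theta'(\alpha)\ge|\Theta'(\pi-\alpha)|$ for such $\alpha$. Therefore $\Theta\ge\Theta(0+)$ on $(0,\pi)$.
\end{proof}

\begin{proposition}\label{prop:1d}
If a profile satisfies $\cV_h(s_0)\ge0$, then $\cP_h\ge A(s_0)$.
\end{proposition}

\begin{proof}
\emph{Step 1: reductions.} Put
\begin{equation}\label{eq:hhat}
  \hat h(s)=\sqrt{s^{-2}-k(s_0)}\quad(s\le s_0),\qquad \hat h(s)=h(s)\quad(s\ge s_0).
\end{equation}
Then $\hat h\ge h$, and $s^{-2}-\hat h^2=\min\{k,k(s_0)\}$ is nonincreasing. We have $\cP_{\hat h}\le\cP_h$, and $w\le1$ gives $\cV_{\hat h}(s_0)\ge\cV_h(s_0)$. So we may assume that $h$ is nonincreasing for $s\le s_0$.

Choose $[s_-,s_+]\subset J$ whose interior contains $s_0$ and the support of $Dv$. Let $\rho_\e$ be a mollifier. Replace $v$ by $v_\e=\e+(1-2\e)\rho_\e*v$ and leave $\xi$ unchanged. Write $\cP_\e$ and $\cV_\e$ for the resulting integrals over $[s_-,s_+]$.

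The vector measure in $\cP_\e$ differs from the mollification of the one in $\cP_h$ by a term that tends to zero in $L^1$. Hence
\begin{equation}\label{eq:smoothing}
  \limsup_{\e\to0}\cP_\e\le\cP_h,\qquad \cV_\e\to\cV_h(s_0)\ge0 .
\end{equation}
From now on $v,\theta,I,w$ refer to $v_\e$. Thus $\theta$ is smooth with values in $(0,\pi)$, and $v(s_-)=1-\e$, $v(s_+)=\e$.

\emph{Step 2: the choice of angle.} Put $\gamma=s^{-1}\cot\theta$ and
\[
  \eta_*=\min_{[s_-,s_+]}\sqrt{h^2+(\gamma_+)^2},\qquad \gamma_+=\max\{\gamma,0\}.
\]
Let $s_*$ attain the minimum. Since $\gamma(s_-)<0$, we have $0<\eta_*\le h(s_-)$.

Take $0<\eta<\eta_*$, and write $(h,\gamma)=\varrho(\cos\beta,\sin\beta)$ with $|\beta|<\pi/2$. The two functions
\[
  \alpha_\pm=\beta\pm\arccos(\eta/\varrho)\in(-\pi,\pi)
\]
are Lipschitz and satisfy $h\cos\alpha_\pm+\gamma\sin\alpha_\pm=\eta$. We claim that
\begin{equation}\label{eq:signs}
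  \alpha_+>0\ \text{ everywhere},\qquad h\ge\eta\ \text{ wherever }\alpha_-\le0 .
\end{equation}
If $\gamma\le0$, then $h\ge\eta_*>\eta$, so $|\beta|<\arccos(\eta/\varrho)$ and both claims hold. If $\gamma>0$, then $\alpha_+>\beta>0$, and $\alpha_-\le0$ implies $\cos\beta\ge\eta/\varrho$. This proves \eqref{eq:signs}.

Set $\alpha=\alpha_+$ on $[s_-,s_*]$ and $\alpha=\max\{\alpha_-,0\}$ on $[s_*,s_+]$. Either interval may be a point. As $\eta\uparrow\eta_*$, both values of $\alpha$ at $s_*$ converge to $\max\{\beta(s_*),0\}$. Indeed, $\varrho(s_*)=\eta_*$ if $\gamma(s_*)\ge0$, and $h(s_*)=\eta_*$ otherwise.

\emph{Step 3: the differential inequality.} On each of the two intervals define the Lipschitz function
\[
  \Psi=Av\cos\alpha+G(r,\alpha).
\]
The quantity $\cP_\e-n\eta\int_{s_-}^{s_+}Aw\,dr$ is the integral with respect to $r$ of
\[
  L=A\,\Big|\big(-\dot v+h\xi I\sin\theta,\ s^{-1}I(1+\xi\cos\theta)\big)\Big|-n\eta Aw .
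\]
Pairing the vector with $(\cos\alpha,\sin\alpha)$ gives
\[
  L\ge A\Big[-\dot v\cos\alpha+s^{-1}I\sin\alpha-n\eta v
  +\xi I\sin\theta\,(h\cos\alpha+\gamma\sin\alpha-\eta)\Big].
\]
Where $\alpha>0$, the term containing $\xi$ vanishes and $\vartheta(r,\alpha)=\theta$. The terms of $\dot\Psi$ that involve $\dot\alpha$ then cancel. By Lemma \ref{lem:G},
\[
  L\ge-\frac{d(Av)}{dr}\cos\alpha+\frac As\,\ell(\theta)\sin\alpha
  =-\dot\Psi+\Theta(\alpha)\ge-\dot\Psi+nA(h-\eta)_+ .
\]
Almost everywhere on $\{\alpha=0\}$ we have $\dot\Psi=d(Av)/dr$. There \eqref{eq:signs} gives
\[
  L\ge-\dot\Psi+n(h-\eta)Aw\ge-\dot\Psi .
\]

\emph{Step 4: integration.} For fixed $r$ and $v$, the expression $\Psi$ is $A$-Lipschitz in $\alpha$ and equals $Av$ at $\alpha=0$. By Step 2, its jump at $s_*$ therefore tends to zero as $\eta\uparrow\eta_*$.

As $\e\to0$, we have $\gamma(s_-)\to-\infty$ and $\gamma(s_+)\to+\infty$. So $\alpha_+(s_-)$ and $\alpha_-(s_+)$ tend to zero, uniformly for $0<\eta\le h(s_-)$. The values of $\Psi$ at the two outer endpoints thus tend to $A(s_-)$ and $0$. Integrating the inequalities of Step 3 and letting $\eta\uparrow\eta_*$, we get
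\[
  \cP_\e-n\eta_*\int_{s_-}^{s_+}Aw\,dr\ \ge\ A(s_-)+\int_{s_-}^{s_*}nA(h-\eta_*)_+\,dr-o(1)
\]
as $\e\to0$.

If $s_*<s_0$, then $h\le h(s_*)\le\eta_*$ on $[s_*,s_0]$ by Step 1. So wherever $s_*$ lies, the last integral is at least
\[
  \int_{s_-}^{s_0}nA(h-\eta_*)\,dr=A(s_0)-A(s_-)-n\eta_*\int_{s_-}^{s_0}A\,dr .
\]
Hence $\cP_\e\ge A(s_0)+n\eta_*\cV_\e-o(1)$. Since $0<\eta_*\le h(s_-)$, the proposition follows from \eqref{eq:smoothing}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Let $\hat h$ be as in \eqref{eq:hhat}, and put $\chi=1-h/\hat h\in[0,1)$. We claim that, for $s_1\ge s_0$ in $J$,
\begin{equation}\label{eq:gain}
  V(D_{s_1}\setminus D_{s_0})\le\int_{D_{s_0}\setminus\Omega}\chi\,dV
  \quad\Longrightarrow\quad P(\Omega)\ge A(s_1).
\end{equation}
Since $V(\Omega\setminus D_{s_0})=V(D_{s_0}\setminus\Omega)$, the hypothesis says that $\int(1_\Omega-1_{D_{s_1}})(1-\chi)\,dV\ge0$. Let $s'<s_1$. For large $j$, the profile of $\Omega_j$ then satisfies
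\[
  \cV_{\hat h}(s')=\int(1_{\Omega_j}-1_{D_{s'}})(1-\chi)\,dV>0 .
\]
Lemma \ref{lem:slice} and Proposition \ref{prop:1d}, applied with $\hat h$ and $s'$, give $P(\Omega_j)\ge\cP_h\ge\cP_{\hat h}\ge A(s')$. Letting $j\to\infty$ and $s'\uparrow s_1$ proves \eqref{eq:gain}.

Taking $s_1=s_0$ gives $P(\Omega)\ge A(s_0)$. If $k(s)>k(s_0)$ for $s<s_0$, then $\chi>0$ on $D_{s_0}$. In that case, if $\Omega\ne D_{s_0}$, we may take $s_1>s_0$, and the inequality is strict.

Finally suppose that $k'(s_0)<0$. Below, $c$ and $C$ are positive constants independent of $\Omega$. For $s<s_0$, the function $s\hat h=\sqrt{1-k(s_0)s^2}$ lies between positive constants, so
\[
  \chi\ge\frac{k(s)-k(s_0)}{2\hat h^2}\ge c\,s^2(s_0-s).
\]
Where $\chi<\frac12$ we also have $A/(sh)\le Cs^n$. Thus, for $0<\delta\le\frac12$,
\[
  V(D_{s_0}\cap\{\chi<\delta\})\le C\big(\delta+\delta^{(n+1)/2}\big)\le C_1\delta .
\]
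Let $m=V(D_{s_0}\setminus\Omega)=\frac12V(\Omega\triangle D_{s_0})$, and choose $\delta=\min\{\frac12,\frac m{2C_1}\}$. Then $\int_{D_{s_0}\setminus\Omega}\chi\,dV\ge\delta m/2$. So \eqref{eq:gain} applies with $s_1=s_0+c\min\{1,m^2\}$, which proves \eqref{eq:quant}. \qed

\section{Proofs of Theorems \ref{thm:round} and \ref{thm:LP}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:round}]
An isoperimetric leaf is stable, so (c) implies (a). By Proposition \ref{prop:round}, both (a) and (b) are equivalent to Assumptions \ref{as:leaf}(i).

To verify Assumptions \ref{as:leaf}(ii), rescale the leaf to $\Sp^n$ and write $N=1+c\cdot x$ as in \eqref{eq:lapse}. For $0<\theta<\pi$, define $\xi$ by
\[
  n\int_Ec\cdot x\,d\sigma=\xi\,I(\theta)\sin\theta .
\]
Then $|\xi|\le1$ by \eqref{eq:moments} and the first estimate of Lemma \ref{lem:SP}. The left side of \eqref{eq:sphere2} equals $I(\theta)(1+\xi\cos\theta)$, so \eqref{eq:sphere2} is the required inequality.

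Theorem \ref{thm:general} now gives (c). If $k(s)=k(s_0)$ for some $s<s_0$, then $k$ is constant on $[s,s_0]$, and the metric has constant curvature there. Otherwise Theorem \ref{thm:general} gives uniqueness. Strict stability means $k'(s_0)<0$, which gives \eqref{eq:quant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LP}]
Suppose first that $X$ has a zero. By Proposition \ref{prop:zero}, the foliation of $M'$ satisfies the hypotheses of Theorem \ref{thm:round} and condition (b). So Assumptions \ref{as:leaf} hold, and $k'<0$ on any leaf along which (iv) is strict. The volumes $V(D_t)$ are finite. They tend to zero at the inner end of $J$, and so do the areas $A(\Sigma_t)$, since $a\to\infty$ there.

Suppose next that $X$ is closed and has no zero. Then $M=J\times B$, and we may take $b=0$ in \eqref{eq:ab}. Let $(n-1)K$ be the minimum of $\Ric_B$ on unit vectors. By \eqref{eq:ricab}, $Ka\ge a''>0$. The metric is in normal form with
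\[
  s=\frac1{a\sqrt K},\qquad h=-a',\qquad N=1,\qquad k=Ka^2-(a')^2 .
\]
We have $dk/dt=2a'(Ka-a'')\le0$, with strict inequality if (iv) is strict along $\Sigma_t$. Also $\Ric_{g_s}\ge(n-1)s^{-2}g_s$. By the L\'evy--Gromov inequality \cite[Appendix C]{Gr}, a subset of $\Sigma_s$ of measure $A(s)v(\theta)$ therefore has perimeter at least $A(s)I(\theta)/s$. This is Assumptions \ref{as:leaf}(ii) with $\xi=0$.

Here $r$ is arclength along the orbits of $X$, and it ranges over $\R$ by completeness. Since $\dot s/s=h$ is positive and decreasing, $s$ decays at least exponentially as $r\to-\infty$. So again $V(D_t)$ is finite, and $V(D_t)$ and $A(\Sigma_t)$ tend to zero at the inner end.

In both cases it remains to check \eqref{eq:approx}. Since $\Omega$ has finite volume, the coarea formula provides concentric metric balls $B_j$ exhausting $M$ with $P(\Omega\cap B_j)\le P(\Omega)+o(1)$. They are relatively compact in $M$. The sets $\Omega_j=(\Omega\cap B_j)\cup D_{t_j}$, with $t_j\downarrow\inf J$, satisfy \eqref{eq:approx}. Theorem \ref{thm:general} completes the proof.
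\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A non-closed field with a zero}

For $0<|c|<1$, consider the complete metric
\[
  \g=\big(\sqrt{1+|x|^2}+c\cdot x\big)^{-2}|dx|^2
\]
on $\R^{n+1}$, and let $X$ be the position vector field. With $t=\log|x|$, this has the form \eqref{eq:ab}, where $B=\Sp^n$, $a=\sqrt{1+e^{-2t}}$, and $b$ is the restriction of $c\cdot x$ to $\Sp^n$. We compute $a'=a^{-1}-a<0$ and $a''=a-a^{-3}>0$. Condition \eqref{eq:ricab} reduces to $a\ge a''$, which holds strictly. The field $X$ is not closed. By Theorem \ref{thm:LP}, the isoperimetric regions of this metric are exactly the balls $\{|x|<\rho\}$.

\subsection{Round foliations without symmetry}

Choose any smooth curve $c(s)$ in the open unit ball of $\R^{n+1}$, and any smooth function $k(s)<s^{-2}$ with $k'<0$. Let $\Phi_s$ be the flow on $\Sp^n$ of the conformal vector field $-s^{-1}\nabla(c(s)\cdot x)$. Then
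\[
  \g=\frac{\big(1+c(s)\cdot\Phi_s\big)^2}{1-k(s)s^2}\,ds^2+s^2\Phi_s^*g_{\Sp^n}
\]
is in normal form and has round leaves. By Theorem \ref{thm:round}, every leaf is uniquely isoperimetric. An isometry must preserve $\cN$ and each leaf, so it is a M\"obius map preserving all the metrics $\Phi_s^*g_{\Sp^n}$. For a generic curve $c$, only the identity does so. When $n=2$, metrics of this form are the spatial slices of the quasi-spherical cosmologies of Szekeres \cite{Sz}.

\subsection{Proof of Theorem \ref{thm:counter}}

We take a base with one sharp pole and one blunt pole. The sharp pole adds a large amount of area to the leaves, while the competitor stays near the blunt one.

\emph{The metrics.} Fix $L>2^{n+1}\Lambda$. Let $m_0:[0,\pi]\to[1,L]$ be smooth and nondecreasing, equal to $1$ on $[0,\frac\pi4]$ and to $L$ on $[\frac\pi2,\pi]$. For $0<\e<1$, let $m_\e$ be a smooth function that agrees with $m_0$ on $[0,\pi-\e]$, is nonincreasing on $[\pi-\e,\pi]$, and equals $1$ near $\pi$. Let $u$ be the polar angle on $B=\Sp^n$. Define $\g_\e$ on $\R\times B$ by \eqref{eq:ab}, with
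\[
  g_B=m_\e(u)^2du^2+\sin^2u\ g_{\Sp^{n-1}},\qquad
  a=\log(1+e^{-t/L}),\qquad b=\sqrt{\sin^2u+\e^2}.
\]
This metric is smooth. It is complete because $\psi\le C(1+|t|)$. With $q=e^{-t/L}$, we have $a'<0$ and
\[
  0<a''=\frac q{L^2(1+q)^2}<\frac a{L^2}.
\]

Write $y=\sin u$, and let $\tau$ be arclength along the meridians of $B$. The radial sectional curvature of $g_B$ is
\[
  \kappa=-\frac{y_{\tau\tau}}y=\frac1{m_\e^2}+\frac{m_\e'\cot u}{m_\e^3}\ge\frac1{L^2},
\]
and the tangential one is $(1-y_\tau^2)/y^2\ge1$. Both $\Ric_B$ and $\nabla^2b$ are diagonal in polar coordinates. For a unit vector $Y\perp\partial_\tau$,
\[
  \nabla^2b(\partial_\tau,\partial_\tau)=\frac{yy_{\tau\tau}}b+\frac{\e^2y_\tau^2}{b^3}\ge-\kappa b,\qquad
  \nabla^2b(Y,Y)=\frac{y_\tau^2}b\ge0 .
\]
Since $\Ric_B(\partial_\tau,\partial_\tau)=(n-1)\kappa$ and $\Ric_B(Y,Y)\ge(n-1)L^{-2}$, we conclude that
\[
  \frac{a+b}{n-1}\Ric_B+\nabla^2b\ \ge\ \frac a{L^2}\,g_B\ >\ a''g_B .
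\]
By Proposition \ref{prop:structure}, Assumptions \ref{as:LP} hold and (iv) is strict.

\emph{The leaves.} We first compute in the limiting metric $\g_0$, for which $b=\sin u$. Let $\omega_*=|\Sp^{n-1}|$. For $t\ge0$ we have $\frac12e^{-t/L}\le a\le e^{-t/L}$. Keeping only the part $u\ge\pi/2$ of the leaf and substituting $y=\sin u$, we get
\begin{equation}\label{eq:leafarea}
  A(\Sigma_t)\ge\omega_*L\int_a^1\frac{y^{n-1}}{(a+y)^n}\,dy\ge2^{-n}\omega_*L\log\frac1a\ge2^{-n}\omega_*\,t .
\end{equation}
The volume of $D_0$ is finite, since $a\ge|t|/L$ for $t<0$. Moreover
\[
  \int_B\psi^{-n-1}\le\omega_*L\int_0^\pi(a+\sin u)^{-2}du\le C/a .
\]
Here and below $C$ depends only on $n$ and $L$. Hence
\begin{equation}\label{eq:leafvol}
  V(D_t)\le Ce^{t/L}\qquad(t\ge0).
\end{equation}

\emph{The competitor.} For $R\ge1$ and large $T$, let
\[
  \Omega=\{|t-T|<R\,a(T),\ u<R\,a(T)\}.
\]
Use the coordinates $t=T+a(T)z$ and $u=a(T)\rho$. As $T\to\infty$, the metric $\g_0$ converges uniformly on this cylinder to
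\[
  (1+\rho)^{-2}\big(dz^2+d\rho^2+\rho^2g_{\Sp^{n-1}}\big).
\]
Consequently
\begin{align*}
  V(\Omega)&\to2R\,\omega_*\int_0^R\frac{\rho^{n-1}\,d\rho}{(1+\rho)^{n+1}}=\frac{2R\,\omega_*}n\Big(\frac R{1+R}\Big)^n>\frac{\omega_*R}{2^nn},\\
  P(\Omega)&\to2\omega_*\int_0^R\frac{\rho^{n-1}\,d\rho}{(1+\rho)^n}+\frac{2\omega_*R^n}{(1+R)^n}<2\omega_*\big(\log(1+R)+1\big).
\end{align*}
Take $R$ large and then $T$ large. By \eqref{eq:leafvol}, there is $t_R=L\log R-C$ with $V(D_{t_R})<V(\Omega)$. By \eqref{eq:leafarea} and the choice $L>2^{n+1}\Lambda$, we then have
\begin{equation}\label{eq:violation}
  V(\Omega)>V(D_{t_R}),\qquad \Lambda\,P(\Omega)<A(\Sigma_{t_R}).
\end{equation}

Now fix $\Omega$ and $t_R$. By dominated convergence, \eqref{eq:violation} also holds in $\g_\e$ for small $\e>0$. It persists if we add a set $D_{t_1}$ with $t_1$ very negative, join it to $\Omega$ by a thin tube around the axis $u=0$, and round the corners. The added area is arbitrarily small because $n\ge2$. The new domain $\Omega$ is bounded by a smooth embedded sphere.

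The metric $\g_\e$ has infinite volume, so there is $t>t_R$ with $V(D_t)=V(\Omega)$. Then $\Omega$ is a competitor for $\Sigma_t$, and $A(\Sigma_t)>A(\Sigma_{t_R})>\Lambda P(\Omega)$. \qed

\section{Appendix}

We prove Lemma \ref{lem:limit}, in the notation of Section \ref{sec:sphere}. Put $N(x)=1+c\cdot x$ and $\tau=1/\sinh r$, and assume $\tau\le1$. Let $d$ be the distance from $\omega$ to $\partial E$. We first show that
\begin{equation}\label{eq:dom}
  |R(r,\omega)|\le\frac{C\tau}{\tau^2+d^2}.
\end{equation}
By \eqref{eq:R} and Lemma \ref{lem:SP}, $|R|\le2\zeta I\le C/\tau$. So we may assume $d\ge C_0\tau$ for a large constant $C_0$. Replacing $E$ by its complement changes neither $I$ nor $R$, so we may also assume $\omega\notin E$.

Both $\zeta$ and $\Pi^{-1}$ solve $\nabla^2f=fg_{\Hy}$. Hence $\gen{\nabla\zeta,\nabla\Pi^{-1}}-\zeta\Pi^{-1}$ is constant on $\Hy^{n+1}$, and its value at $O$ is $-N(x)$. It follows that $\gen{\nabla\zeta,\nabla\Pi^n}=-n\zeta\Pi^n+nN\Pi^{n+1}$, and so
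\[
  R=\zeta\,\ell(\theta)+n\cot\theta\int_EN\,\Pi^{n+1}d\sigma .
\]
We have $\Pi\le C\tau\operatorname{dist}(\omega,x)^{-2}$. Integrating gives $U\le C(\tau/d)^n$, and therefore $\theta\le C\tau/d\le1$. Since $\ell(\theta)=O(\theta^{n+1})$ and $U=O(\theta^n)$, we obtain
\[
  |R|\le C\Big(\frac{\theta^{n+1}}\tau+\frac{\tau\,\theta^{n-1}}{d^2}\Big)\le\frac{C\tau}{d^2}.
\]
This proves \eqref{eq:dom}.

Next fix $p\in\partial E$, with outer unit normal $\nu$, and fix $z\in\R$. Let $\omega=\exp_p(\tau z\nu)$. In the ball model, the point $(r,\omega)$ is $\tanh(r/2)\,\omega$, and its Euclidean distance from the boundary is $\tau(1+o(1))$.

Dilate the ball about $p$ by the factor $1/\tau$. The metric converges to that of the upper half-space model, with height coordinate $y$. The set $E$ converges to a half-space $\{x_1<0\}$ in the boundary, and our point converges to the point with $x_1=z$ and $y=1$. The function $\tau\zeta$ converges locally smoothly to $N(p)/y$.

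By dominated convergence in the Poisson integral and interior estimates, $U$ converges locally smoothly to the harmonic measure of that half-space. Seen from a point with coordinates $x_1$ and $y$, the half-space is a cap whose radius satisfies $\cot\theta=x_1/y$. Thus in the limit $y\,\partial_yU=I\sin\theta\cos\theta$. By \eqref{eq:R},
\[
  \tau R\big(r,\exp_p(\tau z\nu)\big)\to N(p)\,I(\theta)\sin^2\theta,\qquad\text{where }\cot\theta=z .
\]

By \eqref{eq:dom}, the integral of $R$ outside a fixed tubular neighborhood of $\partial E$ tends to zero. Inside that neighborhood, \eqref{eq:dom} justifies dominated convergence in the variables $(p,z)$. Since
\[
  \int_{\R}I(\theta)\sin^2\theta\,dz=\int_0^\pi I(\theta)\,d\theta=1,
\]
the lemma follows. \qed

\end{document}
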